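\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[cmtip,matrix,arrow]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\str}{\mathfrak{str}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\on}{\operatorname}
\newcommand{\Tot}{\on{Tot}}
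\newcommand{\Fib}{\on{Fib}}
\newcommand{\pr}{\on{pr}}
\newcommand{\id}{\on{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\begin{document}
\sloppy
\title{Multiple Lie algebroids model all higher Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sum of the two differentials on the Weil algebra of a double Lie algebroid
defines a Lie $2$-algebroid. In the same way, an $n$-fold Lie algebroid has a
total Lie $n$-algebroid. We prove that every Lie $n$-algebroid is of this form
after adding contractible variables. Furthermore, totalization is an equivalence
between the category of $n$-fold Lie algebroids, localized at weak equivalences,
and the homotopy category of Lie $n$-algebroids. This is a Lie-theoretic
counterpart to Loday's description of homotopy $n$-types. All objects are
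finite-dimensional, and no integrability or regularity is assumed. In particular,
the cohomology of any Courant algebroid is the total cohomology of the Weil
algebra of a double Lie algebroid. The construction enlarges the base manifold.
For string Lie $2$-algebras we show that this is unavoidable, and that our
enlargement is close to minimal.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Lie algebroids are the $Q$-manifolds of degree $1$ \cite{vai}. There are two
established ways of going beyond this case. One may allow the algebra of
functions to have generators in degrees $1,\ldots,n$. This gives the \emph{Lie
$n$-algebroids} \cite{sev,bon}, which include Lie $n$-algebras, Courant
algebroids \cite{roy}, and resolutions of singular foliations \cite{lls}. Or one
may iterate the notion of a Lie algebroid. This gives Mackenzie's \emph{double
Lie algebroids} \cite{mac:dou,mac:ehr}
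\[
\xymatrix{ {D} \ar@{=>}[r] \ar@{=>}[d] & B \ar@{=>}[d]\\
A\ar@{=>}[r] & P}
\]
and, more generally, the \emph{$n$-fold Lie algebroids} of \cite{vor}.

Passing from the second theory to the first is easy. By results of Voronov
\cite{vor} and Meinrenken--Pike \cite{mp}, a double Lie algebroid structure is a
pair of commuting differentials $\d_h,\d_v$ on the Weil algebra $\W(D)$. This
algebra has generators of bidegrees $(1,0)$, $(0,1)$, $(1,1)$. With the total
grading and the differential $\d_h+\d_v$, it is therefore the algebra of
functions on a Lie $2$-algebroid $\Tot D$. Likewise, an $n$-fold Lie algebroid
has a total Lie $n$-algebroid.

Our subject is the opposite direction. At first sight, the Lie $n$-algebroids
$\Tot D$ are very special: the differential breaks up into $n$ commuting pieces,
each satisfying a Jacobi identity on the nose. The string Lie $2$-algebra of a
compact simple Lie algebra, for instance, is not of this form. We will show that
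this difference between the two theories disappears up to homotopy.
\medskip

{\bf Definition.} Let $X$ be a Lie $n$-algebroid over $M$, and let
$\pi\colon\V\to M$ be a non-negatively graded vector bundle of finite rank. The
\emph{stabilization} of $X$ by $\V$ is the $Q$-manifold
\[ \pi^!X=X\times_{T[1]M}T[1]\V. \]
\smallskip

Locally, $\pi^!X$ is obtained from $X$ by adjoining pairs of variables $u,\d u$.
If $\V$ is an ordinary vector bundle, it is the usual pullback of an algebroid.
The projection $\pi^!X\to X$ is a homotopy equivalence, where homotopies of
morphisms $X\to Y$ are morphisms $X\times T[1]\R\to Y$. In particular it induces
an isomorphism in cohomology.
\bigskip

\noindent{\bf Theorem I.} Let $X$ be a Lie $n$-algebroid, $n\ge 1$. Then there
are a graded vector bundle $\pi\colon \V\to M$ and an $n$-fold Lie algebroid $D$
such that
\[ \pi^!X\cong \Tot D. \]
\smallskip

The same is true of morphisms, and of homotopies between them. Call a morphism of
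$n$-fold Lie algebroids a \emph{weak equivalence} if its totalization is a
homotopy equivalence.
\bigskip

\noindent{\bf Theorem II.} Totalization is an equivalence of categories
\[
\left\{\begin{array}{c}\text{$n$-fold Lie algebroids, with}\\
\text{weak equivalences inverted}\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{Lie $n$-algebroids, with homotopy}\\
\text{classes of morphisms}\end{array}\right\}.
\]
Every morphism on the left hand side is represented by a span
$D\leftarrow C\to D'$ of morphisms of $n$-fold Lie algebroids, with $C\to D$ a
weak equivalence.
\bigskip

For double Lie algebroids one can be more explicit. Write $V_k(X)$ for the vector
bundle dual to the generators of degree $k$.
\bigskip

\noindent{\bf Theorem III.}
\begin{enumerate}
\item[(a)] Let $X$ be a Lie $2$-algebroid over $M$, and $\pi\colon P\to M$ the
total space of $V_1(X)$. Then $\pi^!X\cong\Tot D$ for a double Lie algebroid $D$
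over $P$. Its sides are the tangent bundles to the fibers of two submersions
$P\to M$, and its core is $\pi^*V_2(X)$.
\item[(b)] Let $\g$ be a compact simple Lie algebra. If $D$ is a double Lie
algebroid over $P$, and $\Tot D$ is homotopy equivalent to the string Lie
$2$-algebra of $\g$, then
\[ \dim P\ge \dim\g-2\on{rank}\g. \]
\end{enumerate}
\bigskip

In the situation of (b), part (a) gives a model with $\dim P=\dim\g$.
\medskip

The prototype for these results is Loday's theorem \cite{lod} that connected
homotopy $(n+1)$-types are modeled by $n$-fold groupoids in the category of
groups. Versions for double and $n$-fold groupoids are due to
Cegarra--Heredia--Remedios \cite{chr} and Blanc--Paoli \cite{bp}. Those
constructions do not produce finite-dimensional manifolds, and the strict model
of the string Lie $2$-algebra in \cite{bcss} is infinite-dimensional as well. In
the finite-dimensional smooth setting, the work that we are aware of goes from
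multiple structures to higher ones. Mehta and Tang \cite{mt} associate a local
Lie $2$-groupoid to a double Lie groupoid; see \cite{akr} for a recent simplicial
treatment of morphisms. Closest to the present paper is the work of Jotz Lean
\cite{jot}, which describes $\Tot D$, after a choice of splitting, as the
bicrossproduct of a matched pair of $2$-representations, and characterizes the
split Lie $2$-algebroids that decompose in this way over their own base. To our
knowledge Theorems I and II are new for every $n\ge 2$.
\medskip

Let us indicate the method. An $n$-fold Lie algebroid determines, and is
determined by, a cube of $Q$-manifolds: its faces. The tangent complexes of the
faces satisfy a homological condition that we call \emph{purity}. In Section
\ref{subsec:pure} we show, by algebra, that any pure cube of $Q$-manifolds is
quasi-isomorphic to the cube of faces of an $n$-fold Lie algebroid. In Section
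\ref{subsec:resolution} we construct a pure cube ending in a given Lie
$n$-algebroid, by iterating a finite-dimensional path space construction. The
only analysis involved is the flow of a vector field (Section \ref{sec:flows}).
Theorem II is proved in Section \ref{sec:morphisms}, using relative versions of
this construction. The case of double Lie algebroids needs much less, and is
treated first, in Section \ref{sec:double}.

Several ingredients are adapted from elsewhere. The path spaces follow the
pattern of Brown's factorization lemma \cite{bro}; finite-dimensional spaces of
paths and simplices in differential graded manifolds appear in \cite{ss,blx}.
Their iteration is a cubical form of the usual construction of hypercovers. The
manifold $P$ in Theorem III(a) is closely related to the bi-submersions of
Androulidakis--Skandalis \cite{as}. The linear algebra of cubes is as in
\cite{goo}, and purity is modeled on Beilinson's description of complexes as
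filtered objects \cite{bei}.

All of our results are infinitesimal. We make no claim about the existence of
$n$-fold Lie groupoids integrating $D$.

\section{$Q$-manifolds}\label{sec:Q}

\subsection{Definitions}
Manifolds are finite-dimensional, Hausdorff and second countable, and vector
bundles have constant finite rank. An \emph{$N$-manifold} $X$ consists of a
manifold $\ul X$, its \emph{base}, and a graded $C^\infty(\ul X)$-algebra $\O(X)$
isomorphic to the sections of the free graded commutative algebra bundle on
finitely many vector bundles $V_k(X)^*$, placed in degrees $k\ge1$. Intrinsically,
$\Gamma(V_k(X)^*)$ is the quotient of $\O^k(X)$ by the \emph{decomposable}
functions, that is, by sums of products of functions of positive degree. The
image of a function in this quotient is its \emph{linear part}. We put
$V_0(X)=T\ul X$. A morphism $X\to Y$ is a smooth map of the bases, together with
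an extension of the pullback map to a homomorphism $\O(Y)\to \O(X)$ of graded
algebras. See \cite{bon} for background.

A \emph{$Q$-manifold} is an $N$-manifold with a derivation $Q$ of degree $1$ and
square zero. It is a \emph{Lie $n$-algebroid} if $V_k(X)=0$ for $k>n$. Morphisms
of $Q$-manifolds intertwine the differentials; morphisms of the underlying
$N$-manifolds will be called \emph{graded maps}. Ordinary manifolds are
$Q$-manifolds with $Q=0$, and the inclusion $\ul X\to X$ is a morphism. The
linear part of $Q$ defines the \emph{tangent complex}
\[ \tau X\colon\qquad \cdots\stackrel{\p}{\longrightarrow}V_2(X)
\stackrel{\p}{\longrightarrow}V_1(X)\stackrel{\p}{\longrightarrow}V_0(X). \]
A morphism $\phi\colon X\to Y$ induces chain maps
$\tau_x\phi\colon\tau_xX\to\tau_{\phi(x)}Y$ for $x\in\ul X$. Statements about
tangent complexes are always understood pointwise, at all points.

\begin{definition}
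A morphism $\phi$ is a \emph{fibration} if $\tau\phi$ is surjective in all
degrees $k\ge 1$, and a \emph{submersion} if it is surjective in all degrees
$k\ge0$. It is a \emph{quasi-isomorphism} if $\tau\phi$ is one.
\end{definition}

\subsection{Submanifolds and fiber products}\label{subsec:facts}
Functions of positive degree whose linear parts are independent at a point are
part of a system of generators near that point. This has the following standard
consequences.
\begin{enumerate}
\item[(F1)] A morphism or graded map that is a diffeomorphism on the base, and an
isomorphism on all $V_k$, is an isomorphism.
\item[(F2)] An ideal that is locally generated by functions of positive degree,
with pointwise independent linear parts, defines a submanifold $Y'\subset Y$ with
the same base. If the ideal is $Q$-stable, we call $Y'$ a \emph{wide
$Q$-submanifold}. Suppose $\phi\colon X\to Y$ is a morphism such that
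$V_k(X)\to V_k(Y)/V_k(Y')$ is surjective for all $k\ge1$. Then $\phi^{-1}(Y')$ is
a wide $Q$-submanifold of $X$, and $V_k(\phi^{-1}(Y'))$ is the kernel of this map.
\item[(F3)] The fiber product of a submersion $X\to Y$ with any morphism $Z\to Y$
exists. Its tangent complex is the fiber product of the tangent complexes, and
its projection to $Z$ is a submersion.
\end{enumerate}
We will also use the following form of the tubular neighborhood theorem. If a
submersion of manifolds $P\to M$ has a section, then this section has arbitrarily
small open neighborhoods that are isomorphic, over $M$, to its normal bundle.

\subsection{Homotopies and stabilizations}
For an $N$-manifold $\V$, the $Q$-manifold $T[1]\V$ has as its functions the
differential forms on $\V$, with the total grading and the de Rham differential.
Its tangent complex is acyclic, with $V_k(T[1]\V)=V_k(\V)\oplus V_{k-1}(\V)$.
Every graded map from a $Q$-manifold $X$ to $\V$ lifts uniquely to a morphism
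$X\to T[1]\V$, by $\d u\mapsto Qu$. In particular, there is a canonical morphism
$X\to T[1]\ul X$.

Two morphisms $\phi_0,\phi_1\colon X\to Y$ are \emph{homotopic}, written
$\phi_0\simeq\phi_1$, if they are the restrictions to $t=0,1$ of a morphism
$X\times T[1]\R\to Y$. Homotopies can be concatenated after reparametrization, so
this is an equivalence relation, and it is compatible with composition. By
integration over $t$, homotopic morphisms induce the same map on the cohomology
of $(\O,Q)$. For Lie algebroids this is the usual notion of homotopy; see e.g.\
\cite{jm,bf}.

Let $Y$ be a $Q$-manifold, and $\pi\colon\V\to\ul Y$ a graded map that is a
submersion on the base. Define
\[ \pi^!Y=Y\times_{T[1]\ul Y}T[1]\V. \]
The projection $\pi^!Y\to Y$ is a submersion. The kernel of its tangent map is
acyclic, hence it is a quasi-isomorphism.

A graded vector bundle $\V=\bigoplus_{k\ge0}\V_k\to\ul Y$ will be regarded as an
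$N$-manifold whose base is the total space of $\V_0$, with $V_k(\V)$ the pullback
of $\V_k$ for $k\ge1$. In this case we call $\pi^!Y\to Y$, or any morphism
isomorphic to it over $Y$, a \emph{stabilization}. A stabilization has a section,
given by the zero section of $\V$. It is a homotopy equivalence, since $T[1]$ of
the scalar multiplication $\V\times\R\to\V$ gives a deformation retraction onto
this section.

\begin{proposition}\label{prop:stab}
Suppose $w\colon X\to Y$ is a submersion and a quasi-isomorphism, and that its
base map is the projection of a vector bundle. Then $w$ is a stabilization.
\end{proposition}
\begin{proof}
The kernel $L$ of $\tau w$ is an exact complex of vector bundles over $\ul X$.
Hence the $B_k=\p L_{k+1}=\ker(\p|_{L_k})$ are subbundles, with $B_0=L_0$. Let
$\V_0=\ul X$. For $k\ge1$, the bundle $B_k$ is isomorphic to the pullback of its
restriction $\V_k$ to the zero section $\ul Y$. Choose retractions
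$r_k\colon V_k(X)\to B_k$ for $k\ge 1$, and a graded map $X\to\V$, equal to the
identity on the base, with linear parts $r_k$. Together with $w$, it defines a
morphism $X\to\pi^!Y$ over $Y$. The induced map on the kernels of the projections
to $\tau Y$ is, in degrees $k\ge 1$,
\[ L_k\to B_k\oplus B_{k-1},\qquad v\mapsto (r_kv,\p v). \]
This is an isomorphism. Now use (F1).
\end{proof}

\section{Multiple Lie algebroids}\label{sec:multiple}

\subsection{Definitions}
Fix $n\ge1$. Let $[n]=\{1,\ldots,n\}$, and for $S\subset[n]$ let $1_S\in\N^n$ be
its indicator vector. An \emph{$n$-fold grading} of an $N$-manifold over $P$ is a
refinement of its grading to an $\N^n$-grading, such that the algebra of functions
is freely generated by vector bundles $V_S^*$ of multidegree $1_S$, for
$\emptyset\ne S\subset[n]$. Thus $V_k=\bigoplus_{|S|=k}V_S$, where we put
$V_\emptyset=TP$. Signs are governed by the total degree. We take the description
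in \cite{vor} as the definition.

\begin{definition}
An \emph{$n$-fold Lie algebroid} $D$ is an $N$-manifold with an $n$-fold grading
and with derivations $Q_1,\ldots,Q_n$, of multidegrees
$1_{\{1\}},\ldots,1_{\{n\}}$, such that $[Q_i,Q_j]=0$ for all $i,j$. Morphisms
preserve the multigrading and all $Q_i$. The \emph{total Lie $n$-algebroid}
$\Tot D$ is the underlying $N$-manifold, with $Q=Q_1+\cdots+Q_n$.
\end{definition}

Morphisms of $n$-fold Lie algebroids will be called \emph{strict}, to distinguish
them from morphisms of their totals. We use the same letter for a strict morphism
and its totalization.

\begin{examples}\label{ex:multiple}
\begin{enumerate}
\item[(a)] For $n=2$, the algebra of functions is the Weil algebra $\W(D)$ of a
double vector bundle, with sides $A=V_{\{1\}}$, $B=V_{\{2\}}$ and core
$V_{\{1,2\}}$. By \cite[Theorems I and II]{mp}, pairs of commuting differentials
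$Q_1=\d_h$, $Q_2=\d_v$ on $\W(D)$ are equivalent to double Lie algebroid
structures in the sense of Mackenzie.
\item[(b)] Let $U$ be a finite-dimensional vector space, graded in degrees
$0,\ldots,n-1$. Then $T[1]U$ is the total of an $n$-fold Lie algebroid. Indeed,
give a coordinate $u$ of degree $k$ the multidegree $1_{[k]}$, give $\d u$ the
multidegree $1_{[k+1]}$, and put $Q_{k+1}u=\d u$.
\item[(c)] Products of $n$-fold Lie algebroids are $n$-fold Lie algebroids.
\end{enumerate}
\end{examples}

\subsection{Faces}
Given an $n$-fold grading on $X$ and a subset $S\subset[n]$, the \emph{face}
$X_S\subset X$ is the submanifold on which the generators $V_T^*$ with
$T\not\subset S$ vanish. The ideal $I_j$ of $X_{[n]\setminus j}$ is spanned by the
functions whose $j$-th degree is positive. The faces $D_S$ of an $n$-fold Lie
algebroid are wide $Q$-submanifolds, with $D_\emptyset=P$ and $D_{[n]}=\Tot D$.

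\begin{lemma}\label{lem:faces}
\begin{enumerate}
\item[(a)] Let $X$ be a $Q$-manifold with an $n$-fold grading, such that all
faces are $Q$-submanifolds. Then $X=\Tot D$ for a unique $n$-fold Lie algebroid
$D$ with this grading.
\item[(b)] A morphism $\Tot D\to\Tot D'$ is strict if and only if it takes $D_S$
to $D'_S$ for all $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Decompose $Q$ into derivations $Q_v$ of multidegree $v\in\mathbb{Z}^n$, where
$\sum v_j=1$. Suppose $v_j<0$. Then $Q_v$ annihilates all functions of $j$-th
degree zero. It takes a generator of $j$-th degree one to a function of $j$-th
degree zero. This function lies in $I_j$, because $I_j$ is $Q$-stable and
multigraded, and so it vanishes. Hence $Q_v=0$ unless $v=1_{\{i\}}$ for some $i$.
The components of $Q^2=0$ are the equations $[Q_i,Q_j]=0$.

(b) Suppose the faces are preserved. The pullback of a generator of multidegree
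$1_S$ has total degree $|S|$, and lies in $I_j$ for all $j\in S$. It therefore has
multidegree $1_S$. So the morphism preserves the multigrading, and then also the
components of $Q$. The converse is clear.
\end{proof}

\section{Extension of morphisms by flows}\label{sec:flows}

\subsection{The extension}
The following result is the analytic input for all that follows.

\begin{proposition}\label{prop:flow}
Let $\phi\colon X\to Y$ be a morphism to a Lie $m$-algebroid, and
$g\colon Y\to Z$ a fibration. For $k\ge1$, let $L_k\subset V_k(Y)$ be the kernel of
$\tau g$. There exist a finite-dimensional vector space $U$, graded in degrees
$0,\ldots,m-1$, an open neighborhood $\wt X$ of $X$ in $X\times T[1]U$, and a
morphism $\wt\phi\colon\wt X\to Y$, with the following properties.
\begin{enumerate}
\item[(a)] $\wt\phi$ extends $\phi$, and $g\circ\wt\phi=g\circ\phi\circ\pr_X$.
\item[(b)] For all $k\ge1$, the map $\tau\wt\phi$ takes $V_k(T[1]U)$ onto $L_k$.
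\item[(c)] $\pr_X\colon\wt X\to X$ is a homotopy equivalence.
\end{enumerate}
If (b) is only required for $k\ge2$, one can take $U_0=0$ and
$\wt X=X\times T[1]U$.
\end{proposition}
\begin{proof}
A derivation $\xi$ of $\O(Y)$ of degree $-k<0$ restricts to a map
$\O^k(Y)\to\O^0(Y)$, which is a section of $V_k(Y)$. We call this section the
\emph{value} of $\xi$, and we call $\xi$ \emph{vertical} if it annihilates
$g^*\O(Z)$. Every section of $L_k$ is the value of a vertical derivation. This is
clear locally, since the pullbacks of generators on $Z$ are part of a system of
generators on $Y$, and it follows globally by a partition of unity. Choose
finitely many vertical derivations $\xi_a$, of degrees $-k_a$, whose values span
all $L_k$ at all points. Let $U$ have coordinates $u^a$ of degree $k_a-1$.

On $Y\times T[1]U$, consider the derivation of degree zero
\[ R=\Big[Q,\sum_a u^a\xi_a\Big]
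=\sum_a\big(\d u^a\,\xi_a+(-1)^{k_a-1}u^a[Q,\xi_a]\big). \]
It commutes with $Q$, and it annihilates $u^a$, $\d u^a$ and $g^*\O(Z)$. Each
$\O^k$ is the space of sections of a vector bundle, on which the equation for the
flow $\Phi_t$ of $R$ is a linear ordinary differential equation along the flow on
the base. So $\Phi_t$ is defined wherever the latter is. The vector field on the
base $\ul Y\times U_0$ vanishes along $\ul Y\times 0$. Hence $\Phi_1$ is defined
near this submanifold, and is a morphism of $Q$-manifolds. Put
\[ \wt\phi=\pr_Y\circ\,\Phi_1\circ(\phi\times\id). \]

Let $J$ be the ideal generated by all $u^a,\d u^a$. Since $R$ takes values in $J$
and maps $J$ to $J^2$, we have $\Phi_1^*f\equiv f+Rf$ modulo $J^2$. As $\Phi_1$
also fixes $g^*\O(Z)$, this proves (a). It also shows that along
$\ul X\times0$,
\begin{equation}\label{eq:value}
\tau\wt\phi\Big(\frac{\p}{\p(\d u^a)}\Big)=\text{the value of }\xi_a.
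\end{equation}
By (a), $\tau\wt\phi$ takes $V_k(T[1]U)$ into $L_k$. By \eqref{eq:value} this map
is onto along $\ul X\times0$, and hence nearby. Choose the base of $\wt X$ to be a
small neighborhood of $\ul X\times0$ that is star-shaped in the $U_0$-direction.
Then (b) holds, and scalar multiplication on $U$ gives (c). For the last
statement, omit the $\xi_a$ with $k_a=1$.
\end{proof}

\subsection{Two consequences}
The first is a finite-dimensional space of short paths.

\begin{corollary}\label{cor:path}
For any $Q$-manifold $Y$, the inclusion $\ul Y\to Y$ factors as
\[ \ul Y\to \mathcal{P}Y\to Y, \]
where the first map is a quasi-isomorphism, the second is a submersion, and
$\tau\mathcal{P}Y$ has homology only in degree zero.
\end{corollary}
\begin{proof}
Apply Proposition \ref{prop:flow} to $X=\ul Y$ and $Z=\pt$. The base map of
$\wt\phi$ is the identity on $\ul Y$, so it is a submersion after shrinking $\wt X$.
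Take $\mathcal{P}Y=\wt X\subset\ul Y\times T[1]U$.
\end{proof}

\begin{corollary}\label{cor:improve}
Let $w\colon X\to Y$ be a quasi-isomorphism to a Lie $n$-algebroid, whose base map
is the projection of a vector bundle. Suppose $g\colon Y\to Z$ and $g\circ w$ are
fibrations. Then $w$ extends to a stabilization
\[ \wt w\colon X\times T[1]U\to Y,\qquad g\circ\wt w=g\circ w\circ\pr_X, \]
where $U$ is graded in degrees $1,\ldots,n-1$. In particular, taking $Z=\pt$,
every such $w$ is a homotopy equivalence.
\end{corollary}
\begin{proof}
Let $\wt w$ be given by the last statement of Proposition \ref{prop:flow}. It is
a quasi-isomorphism with the same base map as $w$. For $k\ge2$, the image of
$\tau\wt w$ contains $L_k$ and maps onto $V_k(Z)$, so it contains $V_k(Y)$. Now
let $y\in V_1(Y)$. Since the base map is a submersion, $\p y=\tau w(v)$ for some
$v\in V_0(X)$. Since $w$ is a quasi-isomorphism, $v=\p x$ for some $x$, and the
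cycle $y-\tau w(x)$ lies in $\tau w(V_1(X))+\p V_2(Y)$. Hence $y$ is in the image
of the chain map $\tau\wt w$. Thus $\wt w$ is a submersion, and Proposition
\ref{prop:stab} applies.
\end{proof}

\section{Double Lie algebroids}\label{sec:double}
This section is independent of the next two, and may serve as motivation for
them.

\subsection{Complementary subalgebroids}
The following is a splitting-free form of the description of $\Tot D$ as a
bicrossproduct in \cite{jot}.

\begin{proposition}\label{prop:matched}
Let $X$ be a Lie $2$-algebroid, and let $A[1],B[1]\subset X$ be wide
$Q$-submanifolds that are Lie algebroids, with $V_1(X)=A\oplus B$. Then
$X=\Tot D$ for a double Lie algebroid $D$ with sides $A,B$ and core $V_2(X)$.
\end{proposition}
\begin{proof}
We have $\O^1(X)=\Gamma(A^*\oplus B^*)$. Given $f\in\O^2(X)$, its restrictions to
$A[1]$ and $B[1]$ are sections of $\wedge^2A^*$ and $\wedge^2B^*$. These may be
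regarded as decomposable functions on $X$. Subtracting them from $f$, we see that
the generators of degree $2$ can be chosen to vanish on both submanifolds. Give
these generators the bidegree $(1,1)$, and give $A^*,B^*$ the bidegrees
$(1,0),(0,1)$. The faces for this grading are $\ul X$, $A[1]$, $B[1]$, $X$, so
Lemma \ref{lem:faces} applies.
\end{proof}

\subsection{Proof of Theorem III(a)}
Apply Proposition \ref{prop:flow} to the inclusion $M\to X$, with $Z=\pt$. By
\eqref{eq:value}, there is a subbundle of $M\times U_0$ that is taken
isomorphically onto $V_1(X)$. Let $P$ be a neighborhood of its zero section, with
projection $s\colon P\to M$, and let $A=\ker(Ts)$. Then $A[1]\subset M\times
T[1]U_0$, and $\wt\phi$ restricts to a morphism
\[ \theta\colon A[1]\to X. \]
Its base map $\pi\colon P\to M$ is the identity on the zero section, and there
$\theta$ is an isomorphism $A\to V_1(X)$. Shrinking $P$, we arrange that $\theta$
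gives an isomorphism $A\to\pi^*V_1(X)$ everywhere, and that $\pi$ is isomorphic to
the normal bundle of the zero section, which is $V_1(X)$.

Let $B=\ker(T\pi)$. There are two embeddings into
$\pi^!X=X\times_{T[1]M}T[1]P$. The first embeds $A[1]$, by $\theta$ and the
inclusion into $T[1]P$. The second embeds $B[1]$, by $B[1]\to M\to X$ and the
inclusion into $T[1]P$. Since $V_1(\pi^!X)/B=\pi^*V_1(X)$, we have
$V_1(\pi^!X)=A\oplus B$. Now use Proposition \ref{prop:matched}. \qed

\section{Cubes of $Q$-manifolds}\label{sec:cubes}
For $n>2$, the faces of an $n$-fold Lie algebroid meet in submanifolds of
positive degree, and in general they do not meet transversely. So one cannot
choose them independently, as we did for $A$ and $B$. We will first construct
them up to homotopy.

\subsection{Linear algebra}
A \emph{cube} in a category is a family of objects $C_S$, $S\subset[n]$, with
compatible morphisms $C_T\to C_S$ for $T\subset S$. For a cube of bounded chain
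complexes in non-negative degrees, define
\[ \Fib_S(C)=\bigoplus_{T\subset S}C_T, \]
with the degree $k$ part of $C_T$ placed in degree $k-|T|$. The differential is the
usual signed sum of the differentials of the $C_T$ and the maps
$C_T\to C_{T\cup i}$. The functor $\Fib_S$ is exact, and takes vertexwise
quasi-isomorphisms to quasi-isomorphisms. A cube of vector spaces is regarded as a
cube of complexes in degree zero.

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item[(a)] Suppose that, as graded vector spaces, $C_T=\bigoplus_{R\subset T}A_R$
for all $T\subset S$, with the inclusions as maps. Then the projection gives
isomorphisms
\[ H_k\Fib_S(C)\cong H_{k+|S|}\Big(C_S\Big/\sum_{T\subsetneq S}C_T\Big). \]
\item[(b)] Suppose that $C_T\to\lim_{R\supsetneq T}C_R$ is surjective for all $T$.
Then $H_k\Fib_S(C)=0$ for all $S$ and all $k<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By filtering by the internal degree, both parts reduce to cubes of vector spaces.
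Note that $\Fib_S(C)$ is acyclic if there is some $i\in S$ for which all maps
$C_T\to C_{T\cup i}$, $T\subset S\setminus i$, are isomorphisms. In (a), this
disposes of the summands $A_R$ with $R\ne S$. In (b), let $A_T$ be the kernel of
the given surjection. By descending induction,
$C_T\cong\bigoplus_{R\supset T}A_R$, with the projections as maps. The summand
$A_R$ contributes an acyclic complex if $R\cap S\neq\emptyset$. Otherwise it only
appears at the vertex $T=\emptyset$, which sits in degree zero.
\end{proof}

We say that a cube of vector spaces has \emph{order at most $k$} if $\Fib_S$ is
acyclic whenever $|S|>k$. By part (a) of the lemma, this holds for constant
cubes, and for cubes of the form $T\mapsto\bigoplus_{R\subset T,\,|R|=k}A_R$. If
two terms in a short exact sequence of cubes have order at most $k$, then so does
the third.

For a cube $K$ of $Q$-manifolds, each point of the base of $K_\emptyset$ gives a
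cube of complexes $\tau K$. We call $K$ \emph{wide} if all $K_S$ have the same
base, and all base maps are the identity.

\begin{definition}
A cube $K$ of $Q$-manifolds is \emph{pure} if $H_k\Fib_S(\tau K)=0$ for all $S$
and all $k\ne0$. It is \emph{admissible} if it is wide, $K_{[n]}$ is a Lie
$n$-algebroid, and the cube $S\mapsto V_k(K_S)$ has order at most $k$, for every
$k$.
\end{definition}

By Lemma \ref{lem:linear}(a), the cube of faces of an $n$-fold Lie algebroid $D$
is pure and admissible, and
\begin{equation}\label{eq:H0}
H_0\Fib_S(\tau D)=V_S(D),
\end{equation}
naturally with respect to strict morphisms.

\subsection{From pure cubes to multiple Lie algebroids}\label{subsec:pure}

\begin{proposition}\label{prop:pure}
Let $K$ be a pure, wide cube over $P$, with $K_\emptyset=P$. Then there exist an
$n$-fold Lie algebroid $D$ over $P$ and a morphism of cubes
$\theta_S\colon D_S\to K_S$, such that all $\theta_S$ are quasi-isomorphisms and
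are the identity on the base.
\end{proposition}
\begin{proof}
We construct $D_S$ and $\theta_S$ by induction on $s=|S|$, starting with
$D_\emptyset=P$. At each step we choose a vector bundle $V_S$, and an
identification of $\O(D_S)$ with the algebra freely generated by the $V_T^*$,
$\emptyset\ne T\subset S$, under which the faces of $D_S$ are the $D_T$. Let
$s\ge1$, and suppose this has been done for all proper subsets of $S$.
\smallskip

\emph{Step 1: The boundary.} Let $\Y$ be the $N$-manifold over $P$ with generators
$V_T^*$, $\emptyset\ne T\subsetneq S$. It contains all $D_T$, $T\subsetneq S$, as
graded submanifolds. Comparing multihomogeneous components, we see that
\[ \mathcal{A}=\lim_{T\subsetneq S}\O(D_T) \]
is the quotient of $\O(\Y)$ by the span of those functions whose $j$-th degree is
positive for all $j\in S$. These functions are decomposable. The algebra
$\mathcal{A}$ has a differential, being a limit of differential algebras. Let
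\[ G=K_S\times_{T[1]P}T[1]\Y. \]
This is a $Q$-manifold over $P$, and $G\to K_S$ is a quasi-isomorphism. For
$T\subsetneq S$, the morphism $D_T\to K_T\to K_S$ and the graded inclusion
$D_T\to\Y$ define a morphism $D_T\to G$. These morphisms are compatible, and give
a homomorphism of differential algebras
\[ \rho\colon\O(G)\to\mathcal{A}, \]
whose restriction to $\O(\Y)\subset\O(G)$ is the quotient map.

The tangent maps embed $\bigoplus_{T\subsetneq S}V_T$ as a subcomplex of $\tau G$,
containing all of $V_0(G)=TP$. Let $W$ be the quotient complex of vector bundles;
thus $W_0=0$. The cube with vertices $\tau D_T$ for $T\subsetneq S$, and $\tau G$
at $S$, maps quasi-isomorphically to $\tau K$. By Lemma \ref{lem:linear}(a) and
purity,
\begin{equation}\label{eq:W}
H_k(W)=0\qquad\text{for }k\ne s.
\end{equation}
We claim that
\begin{equation}\label{eq:lift}
\text{every section of $W_k^*\subset V_k(G)^*$ is the linear part of a function in
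$\ker\rho$.}
\end{equation}
Indeed, let $f\in\O^k(G)$ have the given linear part, and let $f'\in\O^k(\Y)$
represent $\rho(f)$. The linear part of $f$ vanishes on all $V_T$, so $f'$ is
decomposable. Then $f-f'$ is the required function.
\smallskip

\emph{Step 2: Cancellation.} By \eqref{eq:W}, the ranks of the differentials of
the bounded complex $W$ are determined by the ranks of the $W_k$. Hence the
$B_k=\p W_{k+1}$ are subbundles. Choose retractions $r_k\colon W_k\to B_k$. By
\eqref{eq:lift}, and since $\Gamma(B_k^*)$ is projective, there are
$C^\infty(P)$-linear maps
\[ \lambda_k\colon\Gamma(B_k^*)\to\O^k(G)\cap\ker\rho \]
with linear part $r_k^*$. Consider the ideal generated by all $\lambda_k(b)$ and
$Q\lambda_k(b)$. It is $Q$-stable, it lies in $\ker\rho$, and locally it suffices to
let $b$ run through frames of the $B_k^*$. The linear parts of these generators are
the components of the maps
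\begin{equation}\label{eq:cancel}
V_k(G)\to W_k\to B_k\oplus B_{k-1},\qquad v\mapsto(r_kv,\p v),
\end{equation}
which are surjective. By (F2), the ideal defines a wide $Q$-submanifold
$F\subset G$. The morphisms $D_T\to G$ factor through $F$.

The maps \eqref{eq:cancel} form a chain map onto an acyclic complex, with kernel
$\tau F$. So $F\to G$ is a quasi-isomorphism. The quotient of $\tau F$ by
$\bigoplus_{T\subsetneq S}V_T$ is given in degree $k$ by
$\ker r_k\cap\ker\p\cong H_k(W)$. By \eqref{eq:W}, it is a single vector bundle
$V_S$ in degree $s$.
\smallskip

\emph{Step 3: The grading.} The argument for \eqref{eq:lift} also applies to $F$.
It gives a $C^\infty(P)$-linear lift of $\Gamma(V_S^*)\subset\Gamma(V_s(F)^*)$ to
functions on $F$ that vanish on all $D_T$, $T\subsetneq S$. By (F1), these
functions, together with the generators of $\O(\Y)$, freely generate $\O(F)$. This
defines an $n$-fold grading on $F$, whose proper faces are the $Q$-submanifolds
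$D_T$. By Lemma \ref{lem:faces}, $F$ is the total of an $n$-fold Lie algebroid.
Put $D_S=F$, and let $\theta_S$ be the composition $F\to G\to K_S$.
\end{proof}

\subsection{Construction of pure cubes}\label{subsec:resolution}

\begin{proposition}\label{prop:hyper}
Let $X_\bullet$ be an admissible cube over $M$. Then there exist a vector bundle
$P\to M$, a pure wide cube $\wh K$ over $P$ with $\wh K_\emptyset=P$, and a
morphism of cubes $\wh K\to X_\bullet$ covering the projection, such that
\begin{enumerate}
\item[(a)] $\wh K_{[n]}\to X_{[n]}$ is a quasi-isomorphism,
\item[(b)] $H_0\Fib_S(\tau\wh K)\to H_0\Fib_S(\tau X_\bullet)$ is surjective for
all $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: Iterated path spaces.} We construct a cube $K\to X_\bullet$ by
descending induction on $S$, together with submersions $K_S\to N_S$, where $N_S$ is
defined as follows. Let $\F$ be a family of supersets of $S$, closed under taking
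supersets, on which $K$ has already been constructed. Let $L_S(\F)$ be the limit
whose points are the tuples
\[ \big(x,\ (k_T)_{T\in\F}\big),\qquad x\in X_S,\quad k_T\in K_T, \]
such that the $k_T$ are compatible with each other, and $k_T$ lies over the image of
$x$ in $X_T$. Put $N_S=L_S(\{T\mid T\supsetneq S\})$. We have
$L_S(\emptyset)=X_S$, and if $T$ is a minimal element of $\F$ then
\begin{equation}\label{eq:limit}
L_S(\F)=L_S(\F\setminus\{T\})\times_{N_T}K_T.
\end{equation}
By (F3) and induction, all $L_S(\F)$ exist as $Q$-manifolds, and the projections
$L_S(\F)\to L_S(\F')$ for $\F'\subset\F$ are submersions. We may therefore define
\[ K_{[n]}=N_{[n]}=X_{[n]},\qquad K_S=\mathcal{P}N_S\quad\text{for }S\ne[n], \]
using Corollary \ref{cor:path}. The inclusions $\ul{N_S}\to\ul{K_S}$ give, by
induction, compatible sections of the base maps $\ul{K_S}\to\ul{N_S}\to M$.
\smallskip

\emph{Step 2: The cube $K$ is pure.} For $T\ne[n]$, the complex $\tau K_T$ has
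homology only in degree zero. The complex $\tau K_{[n]}$ is concentrated in degrees
$\le n$, and enters $\Fib_{[n]}$ with a shift by $n$. Filtering by $|T|$, we find
\[ H_k\Fib_S(\tau K)=0\qquad\text{for }k>0. \]
For the negative degrees, note that $\tau K_T\to\tau X_T$ is surjective, and let
$C_T$ be its kernel. The kernel of $\tau N_T\to\tau X_T$ is
$\lim_{R\supsetneq T}C_R$. Since $K_T\to N_T$ is a submersion, Lemma
\ref{lem:linear}(b) applies, and $\Fib_S(C)$ has no homology in negative degrees.
The same is true of $\Fib_S(\tau X_\bullet)$. Indeed, the contribution of
$V_k(X_\bullet)$ is acyclic if $k<|S|$, by admissibility, and lies in non-negative
degrees if $k\ge|S|$. The long exact sequence for
\[ 0\to\Fib_S(C)\to\Fib_S(\tau K)\to\Fib_S(\tau X_\bullet)\to0 \]
now shows that $K$ is pure, and that it has property (b).
\smallskip

\emph{Step 3: A common base.} Let $P=\ul{N_\emptyset}$. Replace the vertex
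$K_\emptyset=\mathcal{P}N_\emptyset$ by $P$. Since $P\to\mathcal{P}N_\emptyset$ is a
quasi-isomorphism, this does not affect the conclusions of Step 2. The maps
$\pi_S\colon P\to\ul{K_S}$ are submersions. For $S\ne\emptyset$, this is because
$\pi_S$ is the base map of
\[ N_\emptyset\to L_\emptyset(\{T\mid T\supset S\})=K_S\times_{X_S}X_\emptyset, \]
where we use that $X_\bullet$ is wide. Put $\wh K_S=\pi_S^!K_S$. This is a wide cube
over $P$, with $\wh K_\emptyset=P$, and the projections $\wh K_S\to K_S$ are
quasi-isomorphisms. Hence $\wh K$ is pure and satisfies (a) and (b). These are
pointwise conditions, so they persist on open subsets of $P$. As $P\to M$ is a
submersion with a section, we may replace $P$ by an open subset that is a vector
bundle over $M$.
\end{proof}

\subsection{Strictification}
Combining the last two propositions with \eqref{eq:H0} and Corollary
\ref{cor:improve}, we obtain:

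\begin{theorem}\label{th:resolution}
For any admissible cube $X_\bullet$, there exist an $n$-fold Lie algebroid $D$ and
a morphism of cubes $w_S\colon D_S\to X_S$, such that
\begin{enumerate}
\item[(a)] the base map is the projection of a vector bundle,
\item[(b)] $w=w_{[n]}\colon\Tot D\to X_{[n]}$ is a quasi-isomorphism and a homotopy
equivalence,
\item[(c)] the induced maps $V_S(D)\to H_0\Fib_S(\tau X_\bullet)$ are surjective.
\end{enumerate}
\end{theorem}

Theorem I is the case $B=\pt$ of the following relative version.

\begin{theorem}\label{th:relative}
Let $X$ be a Lie $n$-algebroid, $B$ an $n$-fold Lie algebroid, and
$g\colon X\to\Tot B$ a fibration. Then there exist an $n$-fold Lie algebroid $D$
and a stabilization $w\colon\Tot D\to X$, such that $g\circ w$ is strict and is a
fibration.
\end{theorem}
\begin{proof}
By (F2), the $X_S=g^{-1}(B_S)$ form a wide cube. For $k\ge1$, the map of cubes
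$V_k(X_\bullet)\to V_k(B_\bullet)$ is surjective, and its kernel is a constant
cube. For $k=0$, both cubes are constant. It follows that $X_\bullet$ is
admissible, and that for $S\ne\emptyset$,
\[ H_0\Fib_S(\tau X_\bullet)\cong H_0\Fib_S(\tau B)=V_S(B). \]
Let $D,w$ be given by Theorem \ref{th:resolution}. The morphism $g\circ w$
preserves faces, so it is strict by Lemma \ref{lem:faces}. By (c), it is
surjective on all $V_S$ with $S\ne\emptyset$, that is, it is a fibration.
Corollary \ref{cor:improve} extends $w$ to a stabilization
$\wt w\colon\Tot D\times T[1]U\to X$, with $g\circ\wt w=g\circ w\circ\pr$. By
Example \ref{ex:multiple}(b), its domain is the total of an $n$-fold Lie
algebroid, for which $\pr$ is a strict fibration. Replace $D$ and $w$ by this
$n$-fold Lie algebroid and $\wt w$.
\end{proof}

\section{Morphisms}\label{sec:morphisms}
Throughout this section, $B,C,D$ and their variants denote $n$-fold Lie
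algebroids.

\subsection{Spans and lifts}

\begin{proposition}\label{prop:span}
Let $\sigma\colon\Tot D\to\Tot B$ be any morphism. Then there exist a strict
fibration $(v,s)\colon C\to D\times B$, with $v$ a weak equivalence, and a morphism
$\iota\colon\Tot D\to\Tot C$, such that
\[ v\circ\iota=\id,\qquad s\circ\iota=\sigma. \]
\end{proposition}
\begin{proof}
Apply Proposition \ref{prop:flow} to $\sigma$, with $X=\Tot D$ and $Z=\pt$. Then
$\wt X$ is a Lie $n$-algebroid, and
$g=(\pr_X,\wt\sigma)\colon\wt X\to\Tot(D\times B)$ is a fibration. Let
$w\colon\Tot C\to\wt X$ be given by Theorem \ref{th:relative}, and put
$(v,s)=g\circ w$. Then $v=\pr_X\circ\, w$ is a homotopy equivalence. Take $\iota$ to
be the inclusion $X\to\wt X$ followed by a section of $w$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\beta\colon C\to B$ be a strict fibration, and $\phi\colon D\to B$ a strict
morphism. Suppose there is a morphism $\sigma\colon\Tot D\to\Tot C$ with
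$\beta\circ\sigma=\phi$. Then there exist a weak equivalence $v\colon D'\to D$ and a
strict morphism $s\colon D'\to C$, such that $\beta\circ s=\phi\circ v$.
\end{proposition}

Note that the fiber product $D\times_BC$ need not exist, since $\beta$ need not be a
submersion on the base.

\begin{proof}
Apply Proposition \ref{prop:flow} to $\sigma$, with $X=\Tot D$ and $g=\beta$. We
obtain $\wt\sigma\colon\wt X\to\Tot C$ with $\beta\circ\wt\sigma=\phi\circ\pr_X$.
Since $\beta$ is strict, the kernel of $\tau\beta$ decomposes as
$L_k=\bigoplus_{|T|=k}L_T$, with $L_T\subset V_T(C)$. The wide $Q$-submanifold
$\beta^{-1}(B_S)\subset\Tot C$ contains $C_S$, and
\[ V_k(\beta^{-1}(B_S))\big/V_k(C_S)
=L_k\Big/\bigoplus_{T\subset S,\ |T|=k}L_T,\qquad k\ge1. \]
Let $X'_S=\pr_X^{-1}(D_S)\subset\wt X$. Then $\wt\sigma$ maps $X'_S$ to
$\beta^{-1}(B_S)$, and $V_k(X'_S)$ surjects onto the quotient above, by Proposition
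\ref{prop:flow}(b). By (F2), $X_S=X'_S\cap\wt\sigma^{-1}(C_S)$ is a wide
$Q$-submanifold of $\wt X$, and there are exact sequences
\[ 0\to V_k(X_S)\to V_k(D_S)\oplus V_k(T[1]U)\to
L_k\Big/\bigoplus_{T\subset S,\ |T|=k}L_T\to0. \]
As cubes in the variable $S$, the last two terms have order at most $k$. Hence
$X_\bullet$ is admissible, with $X_{[n]}=\wt X$. Let $w\colon\Tot D'\to\wt X$ be
given by Theorem \ref{th:resolution}, and put $v=\pr_X\circ\, w$ and
$s=\wt\sigma\circ w$. Both preserve faces, so they are strict, and $v$ is a weak
equivalence.
\end{proof}

\subsection{Proof of Theorem II}
We write $\gamma(f)$ for the image of a strict morphism $f$ in the localized
category, and $[\sigma]$ for the homotopy class of a morphism of totals.

\begin{lemma}\label{lem:homotopic}
If two strict morphisms $f_0,f_1\colon D\to B$ have homotopic totals, then
$\gamma(f_0)=\gamma(f_1)$.
\end{lemma}
\begin{proof}
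Regard $D^I=D\times T[1]\R$ as an $n$-fold Lie algebroid, using Example
\ref{ex:multiple}(b). The inclusions $i_0,i_1\colon D\to D^I$ are strict sections of
the weak equivalence $D^I\to D$. Hence $\gamma(i_0)=\gamma(i_1)$. Apply Proposition
\ref{prop:span} to a homotopy $\Tot D^I\to\Tot B$ from $f_0$ to $f_1$. We obtain a
strict fibration $(v,s)\colon C\to D^I\times B$ and a morphism $\iota$, such that
\[ (v,s)\circ\iota\circ i_a=(i_a,f_a),\qquad a=0,1. \]
By Proposition \ref{prop:lift}, there are weak equivalences $v_a\colon D_a\to D$ and
strict morphisms $s_a\colon D_a\to C$, with $v s_a=i_av_a$ and $s s_a=f_av_a$.
Therefore
\[ \gamma(f_a)=\gamma(s)\gamma(s_a)\gamma(v_a)^{-1}
=\gamma(s)\gamma(v)^{-1}\gamma(i_a), \]
which does not depend on $a$.
\end{proof}

\begin{proof}[Proof of Theorem II]
The functor is essentially surjective by Theorem I. It is full by Proposition
\ref{prop:span}, which shows that every homotopy class has the form $[s][v]^{-1}$,
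with $s$ strict and $v$ a weak equivalence.

Let $s\colon C\to B$ be strict, and $v'\colon C'\to B$ a weak equivalence. Write
$[v']^{-1}[s]=[b][a]^{-1}$, with $b$ strict and $a$ a weak equivalence. Then
$v'b\simeq sa$, and Lemma \ref{lem:homotopic} gives
$\gamma(v')^{-1}\gamma(s)=\gamma(b)\gamma(a)^{-1}$. It follows that every morphism
in the localized category has the form $\gamma(s)\gamma(v)^{-1}$.

It remains to prove faithfulness. Suppose $[s][v]^{-1}=[s'][v']^{-1}$, and write
$[v']^{-1}[v]=[b][a]^{-1}$. Then $b$ is a weak equivalence as well, and we have
$v'b\simeq va$ and $s'b\simeq sa$. By Lemma \ref{lem:homotopic},
\[ \gamma(s)\gamma(v)^{-1}=\gamma(sa)\gamma(va)^{-1}
=\gamma(s'b)\gamma(v'b)^{-1}=\gamma(s')\gamma(v')^{-1}. \qedhere \]
\end{proof}

\begin{corollary}\label{cor:morita}
Two $n$-fold Lie algebroids $D,D'$ have homotopy equivalent totals if and only if
there are weak equivalences $D\leftarrow C\to D'$.
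\end{corollary}

\begin{remark}
The number $n$ in Theorem I cannot be lowered. Let $X=\R[n]$, with a single
generator $y$ of degree $n$ and with $Q=0$. Any morphism $X\to X$ that factors
through a Lie $(n-1)$-algebroid takes $y$ to zero, and so is not homotopic to the
identity.
\end{remark}

\section{Applications and examples}\label{sec:applications}

\subsection{Courant algebroids}
By Roytenberg's theorem \cite{roy}, a Courant algebroid $\mathbb{E}\to M$
determines a Lie $2$-algebroid $X$ with $V_1(X)=\mathbb{E}$ and $V_2(X)=T^*M$. Its
cohomology is the \emph{standard cohomology} of $\mathbb{E}$. If
$\mathbb{E}=A\oplus A^*$ is the double of a Lie bialgebroid, then $X$ is the total
of Mackenzie's cotangent double $T^*A$; see \cite{roy:th,vor}. Theorem III(a)
provides a substitute for the cotangent double in general.

\begin{corollary}
For any Courant algebroid $\mathbb{E}\to M$, there is a double Lie algebroid $D$
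over the total space of $\mathbb{E}$, whose sides are regular foliations and whose
core is the pullback of $T^*M$, such that the standard cohomology ring of
$\mathbb{E}$ is isomorphic to
\[ H\big(\W(D),\ \d_h+\d_v\big). \]
\end{corollary}

Corollary \ref{cor:morita} also shows that if two Lie bialgebroids have isomorphic
Courant doubles, then their cotangent doubles are joined by a span of weak
equivalences of double Lie algebroids.

\subsection{String Lie $2$-algebras}
Let $\g$ be a compact simple Lie algebra, with Cartan cocycle
$\eta(x,y,z)=\langle[x,y],z\rangle$. The string Lie $2$-algebra $\str$ of \cite{bc}
has the algebra of functions $\wedge\g^*\otimes\R[c]$, with $c$ of degree $2$. The
differential is the Chevalley--Eilenberg differential on $\wedge\g^*$, and
$Qc=\eta$.

\begin{proof}[Proof of Theorem III(b)]
Let $w\colon\Tot D\to\str$ and $\psi\colon\str\to\Tot D$ satisfy
$w\circ\psi\simeq\id$. A morphism $\str\times T[1]\R\to\str$ pulls the tautological
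element $\vartheta\in\g^*\otimes\g$ back to $a_t(\vartheta)+b_t\,\d t$, with
$a_t\in\on{End}(\g)$ and $b_t\in\g$. The Maurer--Cartan equation gives
$\dot a_t=\pm\on{ad}(b_t)\,a_t$, so the rank of $a_t$ is constant. Hence
$\tau(w\circ\psi)$ is invertible on $\g$. Let $x\in P$ be the image of $\psi$, and
let $Z\subset A_x\oplus B_x$ be the kernel of the anchor of $\Tot D$. Since
$\tau\psi(\g)\subset Z$, we have $\tau w(Z)=\g$.

Let $\mathfrak{a},\mathfrak{b}$ be the isotropy Lie algebras of the sides $A,B$ at
$x$. The morphism $\mathfrak{a}[1]\to A[1]\to\Tot D\to\str$ gives a Lie algebra
homomorphism $f\colon\mathfrak{a}\to\g$ for which $f^*\eta$ is exact. If
$f(\mathfrak{a})$ were non-abelian, it would contain a copy of $\mathfrak{su}(2)$,
which lifts to $\mathfrak{a}$ by Levi's theorem. But $\eta$ restricts to a volume
form on $\mathfrak{su}(2)$, and this is not exact. So $f(\mathfrak{a})$ is abelian,
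of dimension at most $\on{rank}\g$. The same holds for $\mathfrak{b}$. Finally, the
anchor of $A$ embeds $Z/(\mathfrak{a}\oplus\mathfrak{b})$ into $T_xP$. We conclude
that $\dim\g\le2\on{rank}\g+\dim P$.
\end{proof}

In particular, $\str$ is not homotopy equivalent to the total of any double Lie
algebroid over a point. For $\g=\mathfrak{su}(N)$, the smallest possible dimension
of the base lies between $(N-1)^2$ and $N^2-1$.

\begin{thebibliography}{99}

\bibitem{akr}
D.~\'Alvarez, K.~Krishna, and S.~Ronchi, \emph{Morphisms of double Lie groupoids:
a simplicial approach}, arXiv:2609.32553.

\bibitem{as}
I.~Androulidakis and G.~Skandalis, \emph{The holonomy groupoid of a singular
foliation}, J. Reine Angew. Math. \textbf{626} (2009), 1--37.

\bibitem{bc}
J.~Baez and A.~Crans, \emph{Higher-dimensional algebra VI: Lie $2$-algebras},
Theory Appl. Categ. \textbf{12} (2004), 492--538.

\bibitem{bcss}
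J.~Baez, D.~Stevenson, A.~Crans, and U.~Schreiber, \emph{From loop groups to
$2$-groups}, Homology Homotopy Appl. \textbf{9} (2007), no.~2, 101--135.

\bibitem{blx}
K.~Behrend, H.-Y. Liao, and P.~Xu, \emph{Derived differentiable manifolds},
arXiv:2006.01376.

\bibitem{bei}
A.~Beilinson, \emph{On the derived category of perverse sheaves}, Lecture Notes
in Math., vol.~1289, Springer, 1987, pp.~27--41.

\bibitem{bp}
D.~Blanc and S.~Paoli, \emph{Segal-type algebraic models of $n$-types}, Algebr.
Geom. Topol. \textbf{14} (2014), 3419--3491.

\bibitem{bon}
G.~Bonavolont\`a and N.~Poncin, \emph{On the category of Lie $n$-algebroids},
J. Geom. Phys. \textbf{73} (2013), 70--90.

\bibitem{bf}
O.~Brahic and P.~Frejlich, \emph{Homotopy of representations up to homotopy},
arXiv:2607.14060.

\bibitem{bro}
K.~S. Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology},
Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.

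\bibitem{chr}
A.~Cegarra, B.~Heredia, and J.~Remedios, \emph{Double groupoids and homotopy
$2$-types}, Appl. Categ. Structures \textbf{20} (2012), 323--378.

\bibitem{goo}
T.~Goodwillie, \emph{Calculus II. Analytic functors}, $K$-Theory \textbf{5}
(1991/92), 295--332.

\bibitem{jm}
M.~Jotz and R.~Marchesini, \emph{On the homotopy invariance of the twisted Lie
algebroid cohomology}, arXiv:2407.19750.

\bibitem{jot}
M.~Jotz Lean, \emph{Lie $2$-algebroids and matched pairs of $2$-representations:
a geometric approach}, Pacific J. Math. \textbf{301} (2019), 143--188.

\bibitem{lls}
C.~Laurent-Gengoux, S.~Lavau, and T.~Strobl, \emph{The universal Lie
$\infty$-algebroid of a singular foliation}, Doc. Math. \textbf{25} (2020),
1571--1652.

\bibitem{lod}
J.-L. Loday, \emph{Spaces with finitely many non-trivial homotopy groups},
J. Pure Appl. Algebra \textbf{24} (1982), 179--202.

\bibitem{mac:dou}
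K.~Mackenzie, \emph{Double Lie algebroids and second-order geometry. II}, Adv.
Math. \textbf{154} (2000), 46--75.

\bibitem{mac:ehr}
K.~Mackenzie, \emph{Ehresmann doubles and Drinfel'd doubles for Lie algebroids
and Lie bialgebroids}, J. Reine Angew. Math. \textbf{658} (2011), 193--245.

\bibitem{mt}
R.~Mehta and X.~Tang, \emph{From double Lie groupoids to local Lie
$2$-groupoids}, Bull. Braz. Math. Soc. (N.S.) \textbf{42} (2011), 651--681.

\bibitem{mp}
E.~Meinrenken and J.~Pike, \emph{The Weil algebra of a double Lie algebroid},
arXiv:1901.00230.

\bibitem{roy:th}
D.~Roytenberg, \emph{Courant algebroids, derived brackets and even symplectic
supermanifolds}, Ph.D. thesis, Berkeley, 1999, arXiv:math/9910078.

\bibitem{roy}
D.~Roytenberg, \emph{On the structure of graded symplectic supermanifolds and
Courant algebroids}, Contemp. Math., vol.~315, Amer. Math. Soc., 2002,
pp.~169--185.

\bibitem{sev}
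P.~\v{S}evera, \emph{Some title containing the words ``homotopy'' and
``symplectic'', e.g.\ this one}, Trav. Math. \textbf{16} (2005), 121--137.

\bibitem{ss}
P.~\v{S}evera and M.~\v{S}ira\v{n}, \emph{Integration of differential graded
manifolds}, Int. Math. Res. Not. IMRN (2020), no.~20, 6769--6814.

\bibitem{vai}
A.~Vaintrob, \emph{Lie algebroids and homological vector fields}, Uspekhi Mat.
Nauk \textbf{52} (1997), no.~2, 161--162.

\bibitem{vor}
T.~Voronov, \emph{$Q$-manifolds and Mackenzie theory}, Comm. Math. Phys.
\textbf{315} (2012), 279--310.

\end{thebibliography}
\end{document}
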